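# Local and measurable rigidity of the Hopf fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nuchi proved that a fiberwise homogeneous $C^1$ fibration of a round sphere by subspheres is a Hopf fibration. He formulated a stronger local statement and proved it for great circles in $S^3$. We prove the local statement in all dimensions, assuming neither smoothness, nor continuity, nor that the fibers are spheres. More precisely, we classify all measurable, locally fiberwise homogeneous partitions of a connected open subset of $S^n$ into compact sets. Measurability cannot be dropped, even for great circles in $S^3$. The main step is an extension theorem valid on every closed simply connected Riemannian manifold. We also treat arbitrary metrics on spheres, projective spaces, and foliations whose leaves need not be compact.

## 1. Introduction

### Previous results

A fibration of a Riemannian manifold is *fiberwise homogeneous* if the isometries preserving it act transitively on its fibers. The best previous results on spheres that I know of are two theorems of Nuchi [N1].

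1. A fiberwise homogeneous $C^1$ fibration of the round $S^n$ by subspheres is a Hopf fibration.
2. A locally fiberwise homogeneous fibration of a connected open subset of $S^3$ by great circles is part of a Hopf fibration. The proof assumes $C^2$ regularity.

In [N1, §4.1] he formulates the local statement for smooth subspheres in all dimensions, and explains why his methods do not appear to reach it.

The companion problem of classifying foliations with equidistant leaves was solved for round spheres by Gromoll–Grove, Wilking and Lytchak–Wilking [GG, Wi, LW]. See [RSW] for projective spaces. Fiberwise homogeneity does not in general imply equidistance [N2], and we do not use these results.

### Definitions

Let $M$ be a closed connected Riemannian manifold and $U\subset M$ a nonempty connected open set. A *compact partition* of $U$ is a partition $\mathcal F$ of $U$ into nonempty compact sets, called *fibers*. We write $F_x$ for the fiber through $x$. A set is *saturated* if it is a union of fibers.

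- $\mathcal F$ is *measurable* if, for each open set $W$, the union of the fibers meeting $W$ is Lebesgue measurable.
- $\mathcal F$ is *locally fiberwise homogeneous* if, for any two fibers $F,F'$, there are an isometry $k$ of $M$ and a saturated open set $V\supset F$ such that $kF=F'$ and $k$ maps every fiber in $V$ onto a fiber.

Measurability holds for the fibers of any continuous map to a Hausdorff space, for the leaves of any topological foliation, and for the classes of any Borel equivalence relation.

For a fiber bundle with compact connected fibers in $S^n$, the second definition agrees with Nuchi's. Indeed, every neighborhood of a fiber then contains a connected saturated open one, and an isometry between connected open subsets of $S^n$ extends to $S^n$.

We call the following partitions of $S^n$, and their images under $O(n+1)$, *standard*.

- **(S0)** The partition $\{S^n\}$.
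- **(S1)** The partition into orbits $x\Lambda$, where $\mathbb R^{n+1}=\mathbb K^m$ with $\mathbb K\in\{\mathbb R,\mathbb C,\mathbb H\}$, and $\Lambda$ is a closed group of unit scalars.
- **(S2)** The octonionic Hopf fibration $S^{15}\to S^8$.
- **(S3)** The partition into the sets $F\cup F^\perp$, where $F$ runs over the Hopf fibers of $S^7\to S^4$ or of $S^{15}\to S^8$, and $F^\perp$ is the orthogonal fiber.

All of these are fiberwise homogeneous. Those with connected fibers are the Hopf fibrations and the two *trivial* partitions, into points and into one set.

### New results

**Theorem A.** *Let $n\ge2$, and let $\mathcal F$ be a measurable, locally fiberwise homogeneous compact partition of a connected open subset of the round $S^n$. Then $\mathcal F$ is a subfamily of a standard partition. In particular, if the fibers are connected and are neither points nor $S^n$, then $\mathcal F$ is part of a Hopf fibration.*

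This contains both of Nuchi's theorems and proves his local statement in full. It rests on the following general result.

**Theorem B.** *Let $M$ be a closed simply connected Riemannian manifold, and let $\mathcal F$ be a measurable, locally fiberwise homogeneous compact partition of a connected open subset. Then there are a closed connected subgroup $G\subset\operatorname{Isom}(M)$, a closed subgroup $H\subset G$, and a continuous $G$-equivariant fiber bundle $\pi:M\to G/H$ such that every member of $\mathcal F$ is a fiber of $\pi$.*

**Theorem C.** *Let $M$ and $\mathcal F\ne\{M\}$ be as in Theorem B.*

1. *If $M$ is homeomorphic to $S^n$, $n\geq 2$, then $M$ is a homogeneous Riemannian manifold, and some diffeomorphism $M\to S^n$ carries $\mathcal F$ into a standard partition. In particular, no exotic sphere carries such an $\mathcal F$, for any metric.*
2. *Let $M$ be $\mathbb CP^m$, $\mathbb HP^m$ ($m\ge2$) or $\mathbb OP^2$ with its symmetric metric. If the fibers are connected and are not points, then $M=\mathbb CP^{2k+1}$ and $\mathcal F$ is congruent to part of the twistor fibration $\mathbb CP^{2k+1}\to\mathbb HP^k$.*

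On the whole sphere, compactness of the fibers can be traded for $C^1$ regularity.

**Theorem D.** *Let $\mathcal L$ be a $C^1$ foliation of the round $S^n$, of positive dimension and codimension. If the isometries preserving $\mathcal L$ act transitively on its leaves, then $\mathcal L$ is a Hopf fibration.*

The last theorem, which uses the axiom of choice, shows that measurability cannot be omitted from Theorem A.

**Theorem E.** *There is a partition of $S^3$ into great circles, permuted transitively by a subgroup of $SO(4)$, which is not a Hopf fibration.*

Theorem A also needs the fibers to be compact: consider the open hemispheres bounded by a fixed great $S^{n-2}$, which partition its complement. It needs $U$ to be open, by the example in [N2].

**Sources of the methods.** Section 2 adapts Cartan's proof of the closed subgroup theorem and ends with a developing map argument in the style of Ehresmann. Lemma 3.1 uses the classical device of lifting a null-homotopy (compare [SW]). The isotropy arguments of Section 3 extend those of [N1], and the finite fibers in (S1) correspond to Wolf's homogeneous spherical space forms [Wo]. Section 6 follows the tradition of Sierpiński's and Mycielski's constructions of large free groups of rotations (see [TW]).

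## 2. Proof of Theorem B

Let $K=\operatorname{Isom}(M)$, a compact Lie group. Give its Lie algebra $\mathfrak k$ an $\operatorname{Ad}K$-invariant inner product, scaled so that the Killing field of a unit vector has length at most $1$ everywhere. Lie subgroups are not assumed closed, and carry their own manifold topology. Write $V_r(C)$ for the open $r$-neighborhood of $C\subset M$.

For $k\in K$, let $D_k$ be the largest saturated open subset of $U$ all of whose fibers are mapped onto fibers by $k$. Then
$$kD_k=D_{k^{-1}},\qquad D_k\cap k^{-1}D_l\subset D_{lk}.\tag{1}$$
Put $\Sigma(Z)=\{k\in K:Z\subset D_k\}$. For every fiber $F$, local homogeneity, (1) and compactness give, respectively,
$$\mathcal F=\{kF:k\in\Sigma(F)\},\qquad \Sigma(kF)=\Sigma(F)k^{-1}\ \ (k\in\Sigma(F)),\qquad \Sigma(F)=\bigcup_{j\ge1}\Sigma(V_{1/j}(F)).\tag{2}$$

We encode $\mathcal F$ by the bounded function
$$u:U\times M\to\mathbb R,\qquad u(x,y)=d(y,F_x).$$
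It is measurable in $x$ and continuous in $y$, hence jointly measurable. Let $K$ act diagonally on $M\times M$. Then $u\circ k=u$ on $D_k\times M$.

For $\xi\in\mathfrak k$, let $\xi u$ be the distributional derivative of $u$ along the corresponding Killing field. Suppose $\xi u=0$ on an open set. Then $u(\exp(\xi)z)=u(z)$ for almost every $z$ whose trajectory $\exp(t\xi)z$, $0\le t\le1$, stays in that set. To see this, differentiate $\int u\cdot(\varphi\circ\exp(-t\xi))$ in $t$, where $\varphi$ is a test function.

### Step 1. Local symmetries come from Killing fields

Fix a fiber $F$ and write $V_r=V_r(F)$. For small $r$, the set
$$\{\xi\in\mathfrak k:\ \xi u=0\text{ on }V_r\times M\}$$
is a Lie subalgebra, and it grows as $r$ decreases. So it equals a fixed subalgebra $\mathfrak g_F$ for all $r\le r_0$. Let $G_F$ be the corresponding connected Lie subgroup.

**Lemma 2.1.** *$\Sigma(F)$ lies in countably many left cosets of $G_F$.*

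*Proof.* Let $r\le r_0$. We claim that all elements of $\Sigma(V_r)$ close enough to $1$ lie in $G_F$.

Otherwise there is a sequence $k_j\to1$ in $\Sigma(V_r)\setminus G_F$. Write $k_j=\exp(\xi_j)\exp(\eta_j)$, with $\xi_j\in\mathfrak g_F$, $0\ne\eta_j\perp\mathfrak g_F$ and $\xi_j,\eta_j\to0$. We may assume $\eta_j/|\eta_j|\to\eta$. For large $j$ and almost every $z\in V_{r/2}\times M$,
$$u(z)=u(k_jz)=u(\exp(\eta_j)z).$$
Hence $\int u\cdot(\varphi\circ\exp(-\eta_j)-\varphi)=0$ for every test function $\varphi$ on $V_{r/2}\times M$. Divide by $|\eta_j|$ and pass to the limit. This gives $\eta u=0$ on $V_{r/2}\times M$, so $\eta\in\mathfrak g_F$. But $\eta$ is a unit vector orthogonal to $\mathfrak g_F$. This proves the claim.

Now let $k,l\in\Sigma(V_r)$, with $k^{-1}l$ so close to $1$ that it maps $V_{r/2}$ into $V_r$. Then $lV_{r/2}\subset kV_r\subset D_{k^{-1}}$, so $k^{-1}l\in\Sigma(V_{r/2})$ by (1). By the claim for $r/2$, we get $l\in kG_F$ whenever $k^{-1}l$ lies in a certain fixed neighborhood of $1$. Since $K$ is compact, $\Sigma(V_r)$ meets only finitely many cosets. Now use (2). ∎

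### Step 2. One group serves all fibers

For any subset $S\subset K$, there is a smallest connected Lie subgroup $A(S)$ such that $S$ lies in countably many left cosets of $A(S)$.

Indeed, the identity component of $K$ has this covering property. If $A_1$ and $A_2$ have it, so does $A_1\cap A_2$, since two cosets intersect in a coset of $A_1\cap A_2$ or not at all. The group $A_1\cap A_2$ embeds diagonally as a closed subgroup of $A_1\times A_2$. So it has countably many components, and its identity component also has the property. A subgroup of least dimension with the property is therefore contained in all the others.

Clearly $A(S)$ is monotone in $S$, and $A(Sk^{-1})=kA(S)k^{-1}$. If $S_1\subset S_2\subset\cdots$, the groups $A(S_j)$ stabilize for reasons of dimension, and their final value is $A(\bigcup_j S_j)$.

Put $A_F=A(\Sigma(F))$. By (2), these groups are all conjugate, and $A_F=A(\Sigma(V_r(F)))$ for some $r>0$. If a fiber $F'$ meets $V_r(F)$, then $\Sigma(V_r(F))\subset\Sigma(F')$, because each $D_k$ is saturated. Thus $A_F\subset A_{F'}$, and equality holds by dimension. So $x\mapsto A_{F_x}$ is locally constant on $U$, hence constant.

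Call its value $A$, with Lie algebra $\mathfrak a$. For every fiber $F$ we have the following.

- **(a)** Each $k\in\Sigma(F)$ normalizes $A$, by (2).
- **(b)** For $\xi\in\mathfrak a$ we have $\xi u=0$ on all of $U\times M$. Indeed, Lemma 2.1 gives $A\subset G_{F'}$ for every fiber $F'$.
- **(c)** $U$ is covered by countably many $K$-translates of $\bigcup_{a\in A}aF$, by (2).

### Step 3. Removing the null sets

Give $A$ the bi-invariant metric induced from $\mathfrak k$, and its Haar measure. Let $|a|$ be the distance in $A$ from $1$ to $a$. Every $a$ equals $\exp\xi$ for some $\xi\in\mathfrak a$ with $|\xi|=|a|$. By (a), conjugation by an element of any $\Sigma(F)$ is an isometry of $A$. Put $\delta(x)=\min\{1,d(x,M\setminus U)\}$, with $\delta=1$ if $U=M$.

Fix $a\in A$. By (b) and the continuity of $u$ in $y$, we have $F_{ax}=aF_x$ for almost every $x$ with $\delta(x)>|a|$. This equation is a measurable condition on $(a,x)$: it says that $u(ax,y)=u(x,a^{-1}y)$ for all $y$ in a countable dense set. By Fubini's theorem there is a set $U'\subset U$ of full measure such that
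$$x\in U'\ \Longrightarrow\ aF_x\in\mathcal F\text{ for almost every }a\text{ with }|a|<\delta(x).\tag{3}$$

Call a nonempty compact set $C\subset M$ *good* if $aC\in\mathcal F$ for almost every $a$ in some neighborhood of $1$ in $A$. Two good sets that meet are equal, because a single $a$ carries both to fibers.

By (3), some fiber $F$ is good. Any other fiber is $kF$ with $k\in\Sigma(F)$. For almost every small $a$, the set $aF$ is a fiber contained in $D_k$, so $(kak^{-1})kF=kaF$ is a fiber. Thus every fiber is good. Consequently, *every good set that meets $U$ is a fiber*.

Suppose now that $r\le\delta(x)$, and that $aF_x\in\mathcal F$ for almost every $a$ with $|a|<r$. For every $b\in A$ with $|b|<r$, the set $bF_x$ is good and contains the point $bx\in U$. So it is a fiber. This proves:

- **(d)** For every fiber $F$, we have $aF\in\mathcal F$ for all $a$ near $1$ in $A$. For $x\in U'$, we have $aF_x\in\mathcal F$ for all $a$ with $|a|<\delta(x)$.

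### Step 4. Continuity

Let $\mathcal C$ be the space of nonempty compact subsets of $M$, with the Hausdorff metric. Let $\mathcal B$ be the topological disjoint union of the $A$-orbits in $\mathcal C$, each with its topology as a homogeneous space of $A$. The natural map $\mathcal B\to\mathcal C$ is continuous.

**Lemma 2.2.** *The map $U\to\mathcal B$, $x\mapsto F_x$, is continuous.*

*Proof.* Fix $\varepsilon>0$ and let $U_\varepsilon=\{x\in U:\delta(x)>2\varepsilon\}$. For a fiber $F$, consider the compact set
$$\Theta(F)=\bigcup_{|a|\le\varepsilon}aF.$$
By (a), $\Theta(kF)=k\Theta(F)$ for $k\in\Sigma(F)$, so all these sets have the same volume. That volume is positive by (c), since countably many translates of the $\varepsilon$-ball cover $A$.

We can therefore choose a finite maximal family $x_1,\dots,x_m\in U'\cap U_\varepsilon$ for which the sets $\Theta(F_{x_i})$ are pairwise disjoint. Put
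$$\mathcal Q=\{aF_{x_i}:\ |a|\le2\varepsilon,\ 1\le i\le m\}.$$
This is a compact subset of $\mathcal B$, and it consists of fibers by (d).

Let $x\in U'\cap U_\varepsilon$. By maximality, $aF_x$ meets $bF_{x_i}$ for some $i$ and some $|a|,|b|\le\varepsilon$. Both sets are fibers by (d), so they coincide, and $F_x\in\mathcal Q$.

The union of the members of $\mathcal Q$ is compact and contains the dense subset $U'\cap U_\varepsilon$ of $U_\varepsilon$. So it contains $U_\varepsilon$. Hence $x\mapsto F_x$ maps $U_\varepsilon$ into the compact space $\mathcal Q$. Its graph $\{(x,C)\in U_\varepsilon\times\mathcal Q:x\in C\}$ is closed, so it is continuous on $U_\varepsilon$. These open sets cover $U$. ∎

Since $U$ is connected, $\mathcal F$ lies in a single $A$-orbit $B$.

### Step 5. Developing

The topology of $B$ is induced by the $A$-invariant metric $\rho(C,C')=\min\{|a|:aC=C'\}$. Define
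$$E=\{(x,C)\in M\times B:x\in C\},\qquad p:E\to M,\quad p(x,C)=x.$$
The space $E$ is connected, being the image of $A\times U$ under the continuous map $(a,x)\mapsto(ax,aF_x)$. We show that $p$ is a covering map.

Let $E_C(s)=\{(x,C')\in E:\rho(C,C')<s\}$. Fix a fiber $F$. By (d), choose $\varepsilon>0$ so that the $2\varepsilon$-ball about $F$ in $B$ consists of fibers. For $0<s\le2\varepsilon$, Lemma 2.2 shows that $p$ maps $E_F(s)$ homeomorphically onto the open neighborhood $\{x\in U:\rho(F,F_x)<s\}$ of $F$. The inverse is $x\mapsto(x,F_x)$. Since $F$ is compact, $p(E_F(\varepsilon))\supset V_r(F)$ for some $r>0$.

Translating by $A$, we obtain the following for every $C\in B$, with the same $\varepsilon$ and $r$:

- $p$ is an open embedding on $E_C(2\varepsilon)$;
- $p(E_C(\varepsilon))\supset V_r(C)$.

Let $O$ be the open $r$-ball about any $x\in M$. For each $C\in B$ containing $x$, the open set $O_C=E_C(\varepsilon)\cap p^{-1}(O)$ maps homeomorphically onto $O$.

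These sets are disjoint. If $O_C$ meets $O_{C'}$, then $(x,C)$ and $(x,C')$ both lie in $E_C(2\varepsilon)$, so $C=C'$.

They also cover $p^{-1}(O)$. If $(y,C')\in p^{-1}(O)$, then $x\in V_r(C')$, so $x$ lies in some $C\in B$ with $\rho(C,C')<\varepsilon$.

The number of sheets is thus locally constant on $M$, and $p$ is a covering. Since $M$ is simply connected and $E$ is connected, $p$ is a homeomorphism.

It follows that $B$ is a partition of $M$, and that the map $\pi:M\to B$ sending a point to the member containing it is continuous. So $B$ is compact, and it embeds as a closed subset of $\mathcal C$. It is therefore invariant under the closure $G$ of $A$ in $K$. Hence $B\cong G/H$, where $H$ is the stabilizer of $F$, and $\pi$ is $G$-equivariant. Local sections of $G\to G/H$ trivialize $\pi$. This proves Theorem B. ∎

## 3. Proof of Theorem A

On a sphere, transitivity on fibers forces transitivity on points.

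**Lemma 3.1.** *Let a compact connected Lie group $G$ act continuously on a topological sphere $X$, and let $H\ne G$ be a closed subgroup. If there is a continuous equivariant map $\pi:X\to G/H$, then $G$ is transitive on $X$.*

*Proof.* Choose $x$ with $\pi(x)=eH$. The projection $q:G\to G/H$ factors as $g\mapsto gx\mapsto\pi(gx)$. If the orbit $Gx$ misses a point of $X$, then $q$ factors through a contractible space and is null-homotopic.

Lift a null-homotopy through the bundle $q$, starting from $\mathrm{id}_G$. This deforms $\mathrm{id}_G$ to a map with values in a single coset of $H$. Such a map is not surjective, so it has degree $0$. But $\mathrm{id}_G$ has degree $1$. ∎

We use the classification of transitive actions on spheres, due to Montgomery–Samelson, Borel and Poncet [MS, B1, P]. See [Z] for the isotropy representations. An effective transitive action of a compact connected Lie group on a topological $n$-sphere, $n\geq2$, is equivalent to a linear one. Up to conjugacy in $O(n+1)$, each closed connected transitive subgroup of $SO(n+1)$ contains one of the following transitive groups $G'$.

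| $G'$ | stabilizer $G'_x$ | line $\ell_x$ through $x$ |
|---|---|---|
| $SO(n+1)$, $G_2$ ($n=6$), $Spin(7)$ ($n=7$) | $SO(n)$, $SU(3)$, $G_2$ | $x\mathbb R$ |
| $SU(m)$, $m\ge3$ | $SU(m-1)$ | $x\mathbb C$ |
| $Sp(m)$, $m\ge1$ | $Sp(m-1)$ | $x\mathbb H$ |
| $Spin(9)$ ($n=15$) | $Spin(7)$ | the octonionic line |

In each row $G'$ permutes the lines. The stabilizer $G'_x$ is connected and is transitive on the unit sphere $\mathbb S(\ell_x^\perp)$. Here $\dim\ell_x^\perp\geq2$, except for $Sp(1)$, where $\ell_x^\perp=0$.

Put $\mathcal V_x=\ell_x\cap x^\perp$. The stabilizer acts trivially on $\mathcal V_x$ in the first three rows, and as $SO(7)$ in the last. So $\ell_x^\perp$, when nonzero, is an irreducible representation that does not occur in $\ell_x$. Hence
$$\text{every $G'_x$-invariant subspace of $\mathbb R^{n+1}$ lies in $\ell_x$ or contains $\ell_x^\perp$.}\tag{4}$$

**Lemma 3.2.** *A $G'$-invariant integrable distribution $D\ne TS^n$ is contained in $\mathcal V$.*

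*Proof.* Otherwise $D_x\supset\ell_x^\perp\neq0$ for all $x$, by (4). In the first row this says that $D=TS^n$.

In the other rows $D$ contains the horizontal distribution of a Hopf fibration. Let $\mathsf A$ be its O'Neill tensor [O]. For a horizontal unit vector $X$ and a vertical unit vector $V$, we have $|\mathsf A_XV|^2=\sec(X,V)=1$. Also $\langle[X,Y],V\rangle=-2\langle Y,\mathsf A_XV\rangle$ for horizontal fields $X,Y$. So horizontal fields and their brackets span $TS^n$, and again $D=TS^n$. ∎

*Proof of Theorem A.* By Theorem B, we may assume that $\mathcal F$ consists of all fibers of an equivariant map $S^n\to G/H$. If $H=G$, we have (S0). Otherwise $G$ is transitive by Lemma 3.1, so $\mathcal F$ is invariant under a group $G'$ from the table.

Let $H'\subset G'$ be the stabilizer of $F_x$. Any element of $G'$ taking $x$ into $F_x$ lies in $H'$. So $\mathcal F$ consists of the fibers of the smooth submersion $G'/G'_x\to G'/H'$. By Lemma 3.2, each of the finitely many components of $F_x$ lies in one line. The connected group $G'_x$ preserves each component, hence each of these lines. Distinct lines meet only in $0$, so by (4) each of these lines is $\ell_x$ or $\ell_x^\perp$.

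Suppose $\ell_x^\perp$ occurs. Then $\dim\ell_x=\dim\ell_x^\perp$, so $G'$ is $Sp(2)$ or $Spin(9)$. By $G'_x$-invariance, $F_x$ contains $\mathbb S(\ell_x^\perp)$. All components of $F_x$ are closed manifolds of the same dimension, so $F_x=\mathbb S(\ell_x)\cup\mathbb S(\ell_x^\perp)$. This is (S3).

Suppose instead that $F_x\subset\ell_x$. In the first three rows, $F_x=x\Lambda$ for a closed set $\Lambda\ni1$ of unit scalars. Since $G'$ is transitive and commutes with scalars, $F_y=y\Lambda$ for all $y$. For $\lambda\in\Lambda$, the equality $F_{x\lambda}=F_x$ gives $\lambda\Lambda=\Lambda$. So $\Lambda$ is a group, and we have (S1).

In the last row, $T_xF_x$ is $\mathcal V_x$ or $0$. The first case is (S2). In the second case $F_x$ is finite, so it is fixed pointwise by $Spin(7)$ and lies in $\{\pm x\}$. This is (S1) with $\mathbb K=\mathbb R$. ∎

## 4. Proof of Theorem C

By Theorem B, we may assume that $\mathcal F$ consists of all fibers of $\pi:M\to G/H$, with $H\ne G$.

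**Spheres.** By Lemma 3.1, $G$ is transitive on $M$. So $M$ is equivariantly homeomorphic to $S^n$ with a linear action. An equivariant homeomorphism of homogeneous spaces is a diffeomorphism. Now apply Theorem A to the image of $\mathcal F$.

**$\mathbb KP^m$ with $\mathbb K=\mathbb C$ or $\mathbb H$.** Pull $\mathcal F$ back to the unit sphere of $\mathbb K^{m+1}$. Elements of $G$ lift to isometries of this sphere, so the pullback is fiberwise homogeneous. Its fibers are connected proper subsets that strictly contain $\mathbb K$-Hopf fibers. By Theorem A it is a quaternionic or octonionic Hopf fibration. Each of its fibers is preserved by the unit scalars of $\mathbb K$.

The isometries preserving every fiber of the octonionic fibration are $\pm1$. For a quaternionic fibration they are the unit quaternionic scalars [GWZ]. So the pullback is quaternionic, $\mathbb K=\mathbb C$, and the complex structure is multiplication by a unit imaginary quaternion. Thus $\mathcal F$ is a twistor fibration.

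**$\mathbb OP^2$.** The fibers are connected. They are locally path connected, since $M$ is locally the product of a fiber and a Euclidean space. So $G/H$ is simply connected, and $H$ is connected.

Let $T$ be a maximal torus of $G$. Its fixed set satisfies $\chi(M^T)=\chi(M)=3$, so $T$ fixes some point $x$. After conjugating $H$, we may assume $\pi(x)=eH$, so that $T\subset H$.

By conjugacy of maximal tori in $H$, the set $(G/H)^T$ is a single finite orbit of the normalizer of $T$. It has $\chi(G/H)$ points, and the parts of $M^T$ lying over them are mutually homeomorphic. Hence $\chi(G/H)$ divides $3$.

By Borel [B2], $H^*(G/H;\mathbb Q)$ lies in even degrees and injects into $H^*(G/T;\mathbb Q)$. Since $G/H$ is a closed orientable manifold of positive dimension, $\chi(G/H)\ge2$. Hence $\dim H^*(G/H;\mathbb Q)=3$.

The projection $G/T\to G/H$ factors through $\pi$, so $\pi^*$ is injective on rational cohomology. As $\dim H^*(M;\mathbb Q)=3$, it is bijective. Thus $\dim G/H\ge16$. Every $G$-orbit in $M$ maps onto $G/H$, so $G$ is transitive and $\pi$ has finite fibers. Being connected, the fibers are points, contrary to assumption. ∎

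## 5. Proof of Theorem D

The group $\Gamma$ of isometries preserving $\mathcal L$ is the stabilizer of the continuous distribution $T\mathcal L$, so it is closed. Let $G$ be its identity component, with Lie algebra $\mathfrak g$, and put
$$\mathfrak h_x=\{\xi\in\mathfrak g:\xi(x)\in T_x\mathcal L\}.$$

If $f$ is a local $C^1$ submersion defining $\mathcal L$, then $f(\exp(t\xi)x)$ is locally constant as $x$ moves in a leaf. Differentiating at $t=0$ shows that $\mathfrak h_x$ is constant along leaves. Also $\mathfrak h_{gx}=\operatorname{Ad}_g\mathfrak h_x$ for $g\in\Gamma$. So $\dim\mathfrak h_x$ is constant, and $\mathfrak h_x$ depends continuously on $x$.

For any leaf $L$, the action map $\Gamma\times L\to S^n$ is a surjective $C^1$ map of constant rank, hence a submersion. Therefore $\mathfrak g/\mathfrak h_x\cong T_xS^n/T_x\mathcal L$. Moreover, all the sets $GL$ are open, so $G$ is transitive on leaves. Thus $x\mapsto\mathfrak h_x$ is a continuous equivariant map onto a $G$-orbit in a Grassmannian of $\mathfrak g$.

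Suppose this map is constant. Its value is then an ideal of $\mathfrak g$. Let $Q$ be the connected Lie subgroup corresponding to a complementary ideal, with a bi-invariant metric. The action map $Q\times L\to S^n$ has differential $(q\xi,v)\mapsto q(\xi(x)+v)$ at $(q,x)$. This is invertible, and its inverse is uniformly bounded because $S^n$ is compact.

Since $Q\times L$ is complete, $C^1$ paths lift, so this map is a covering. Hence it is a homeomorphism. This contradicts the Künneth formula, as $Q$ and $L$ would be closed manifolds of positive dimension.

So the orbit is not a point, and $G$ is transitive on $S^n$ by Lemma 3.1. Then $T\mathcal L$ is smooth, and Lemma 3.2 gives $0\neq T\mathcal L\subset\mathcal V$ for a group $G'$ in the table. For $SU(m)$ and $Spin(9)$, this forces $T\mathcal L=\mathcal V$. For $Sp(m)$, we get $T_x\mathcal L=x\mathfrak v$ for a fixed subspace $\mathfrak v\subset\operatorname{Im}\mathbb H$. By integrability $\mathfrak v$ is a subalgebra, so it has dimension $1$ or $3$. In every case $\mathcal L$ is a Hopf fibration. ∎

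## 6. Proof of Theorem E

Identify $\mathbb RP^3$ with $P=SU(2)/\{\pm1\}$. The group $P\times P$ acts on it isometrically by $(a,b)x=axb^{-1}$. Let $T\subset P$ be the diagonal circle, which is a projective line, and let $N$ be its normalizer. Define functions on $P$ by
$$\phi(a)=a_{11}a_{22}=|a_{11}|^2,\qquad\tau(a)=(\operatorname{tr}a)^2.$$
We use three elementary facts.

- **(i)** The line $(a,b)T$ meets $T$ if and only if $a\in TbT$, which holds if and only if $\phi(a)=\phi(b)$.
- **(ii)** $a\in N$ if and only if $\phi(a)\in\{0,1\}$.
- **(iii)** The minimum of $\phi$ on the conjugacy class of $a$ is $\tau(a)/4$.

Call a subgroup $\Gamma\subset P\times P$ *admissible* if every $(a,b)\ne(1,1)$ in $\Gamma$ satisfies
$$a\notin N,\qquad\tau(a)\ne\tau(b),\qquad\phi(a)\ne\phi(b).$$
By (i), the lines $\gamma T$ with $\gamma\in\Gamma$ are then pairwise disjoint. Let $\mathfrak c$ be the cardinality of the continuum.

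**Lemma 6.1.** *Let $\Gamma$ be admissible with $|\Gamma|<\mathfrak c$, and let $p\in P\setminus\Gamma T$. There is $g=(a,b)$, with $a,b\notin N$, such that $p\in gT$ and $\langle\Gamma,g\rangle$ is admissible.*

*Proof.* We take $g=(a,b)$ with $b=p^{-1}at$, where $(a,t)\in P\times T$ is a parameter. Then $gT=aTa^{-1}p$ runs over all lines through $p$.

Every element of $\langle\Gamma,g\rangle$ outside $\Gamma$ is the value of a reduced word
$$w=\gamma_0g^{\epsilon_1}\gamma_1\cdots g^{\epsilon_m}\gamma_m,\qquad m\ge1,\quad\epsilon_i=\pm1,\quad\gamma_i=(\alpha_i,\beta_i)\in\Gamma.$$
Here *reduced* means that $\gamma_i\ne1$ whenever $0<i<m$ and $\epsilon_i=-\epsilon_{i+1}$. Write the value as $(w_1(a),w_2(b))$. We will show that none of the real analytic functions
$$\phi(w_1)(1-\phi(w_1)),\qquad\tau(w_1)-\tau(w_2),\qquad\phi(w_1)-\phi(w_2)\tag{5}$$
vanishes identically on $P\times T$. Clearly $\phi(b)(1-\phi(b))$ does not either.

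This suffices, because fewer than $\mathfrak c$ nonzero real analytic functions on $P\times T$ are simultaneously nonzero at some point. To see this, pull them back to $\mathbb R^4$ by the exponential map and choose the coordinates one at a time. At each stage, each function becomes identically zero for only countably many values of the next coordinate.

*Evaluation on matrices of rank one.* Lift each $\alpha_i$ to $SU(2)$ and replace $a^{-1}$ by the adjugate of $a$. Then $\phi\circ w_1$ and $\tau\circ w_1$ become homogeneous polynomials of degree $2m$ on $M_2(\mathbb C)$. Since $\mathbb R\cdot SU(2)$ is a real form of $M_2(\mathbb C)$, two such polynomials that agree on $SU(2)$ agree everywhere.

For $u,v\in\mathbb C^2$, write $[u,v]=\det(u,v)$. The matrix $a=u[v,\cdot\,]$ has adjugate $-v[u,\cdot\,]$. Put $(y_i,z_i)=(u,v)$ if $\epsilon_i=1$, and $(y_i,z_i)=(v,u)$ if $\epsilon_i=-1$. Let $c=\prod_{i=1}^{m-1}[z_i,\alpha_iy_{i+1}]$. At this matrix $a$ we find
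$$\phi(w_1)=c^2\,(\alpha_0y_1)_1(\alpha_0y_1)_2\,[z_m,\alpha_me_1][z_m,\alpha_me_2],\qquad
\tau(w_1)=c^2\,[z_m,\alpha_m\alpha_0y_1]^2.\tag{6}$$
Each factor of $c$ is a nonzero polynomial in $(u,v)$. Indeed, if $z_i$ and $y_{i+1}$ are the same variable, then $\gamma_i\ne1$, so $\alpha_i\notin N$.

*The first function in (5).* If $\phi\circ w_1$ were constant on $P$, it would be a multiple of $\det^m$. It would then vanish on matrices of rank one, contradicting (6). So it is nonconstant, and it takes a value other than $0$ and $1$.

*An invariance principle.* Suppose that $\psi(w_1(a))=\psi(w_2(p^{-1}at))$ for all $(a,t)$, where $\psi$ is $\phi$ or $\tau$. Comparing the parameters $(a,t)$ and $(at,1)$ gives $\psi(w_1(at))=\psi(w_1(a))$. So the corresponding polynomial $R(u,v)$ in (6) is invariant under $v\mapsto tv$ for diagonal $t\in SU(2)$.

If $R\not\equiv0$, then for generic $u$ the zeros of $R(u,\cdot)$ in $\mathbb CP^1$ form a finite $T$-invariant set. They therefore lie in $\{[e_1],[e_2]\}$. Consequently $R$ has none of the following factors:

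- $[u,\alpha v]$ or $[v,\alpha u]$, for any $\alpha\in P$;
- $[v,\alpha v]$, $(\alpha v)_1(\alpha v)_2$ or $[v,\alpha e_1][v,\alpha e_2]$, for $\alpha\notin N$.

*The second function in (5).* This function depends only on the conjugacy class of $w$ in the free product $\Gamma*\mathbb Z$. If $w$ is conjugate to an element of $\Gamma$, that element is nontrivial, and the function is a nonzero constant.

Otherwise we may assume that $w$ is cyclically reduced: $\gamma_0=1$, and $\gamma_m\ne1$ if $\epsilon_m=-\epsilon_1$. Then $R=\prod_{i=1}^m[z_i,\alpha_iy_{i+1}]^2$, where $y_{m+1}=y_1$. This polynomial is nonzero. At least one of its factors involves $v$, and any such factor is on the list above. So the function does not vanish identically.

*The third function in (5).* Suppose it vanishes identically. Then no factor of $c$ involves $v$, so $\epsilon_i=-1$ for $i<m$ and $\epsilon_i=1$ for $i>1$. In particular $m\le2$. The remaining factors in (6) show that $\gamma_0=1$ if $\epsilon_1=-1$, and that $\gamma_m=1$ if $\epsilon_m=1$. Thus $w$ is one of
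$$\gamma g,\qquad g^{-1}\gamma,\qquad g^{-1}\gamma g,$$
where $\gamma=(\alpha,\beta)\in\Gamma$, and $\gamma\ne1$ in the last case.

In the first two cases, (i) says that every line through $p$ meets a fixed line $\gamma^{\mp1}T$. This is impossible in $\mathbb RP^3$, because that line does not contain $p$.

In the last case, (iii) shows that the minima of $\phi(w_1)$ and $\phi(w_2)$ are $\tau(\alpha)/4$ and $\tau(\beta)/4$. These differ because $\Gamma$ is admissible. This contradiction proves the lemma. ∎

*Proof of Theorem E.* Enumerate $P$ as $\{p_\nu:\nu<\mathfrak c\}$, and start with the trivial group. At stage $\nu$, apply Lemma 6.1 to $p_\nu$ if this point is not yet covered. Take unions at limit stages. The group at stage $\nu$ has cardinality at most $\max(|\nu|,\aleph_0)<\mathfrak c$, so the lemma always applies.

The result is an admissible group $\Gamma$ whose lines $\gamma T$ partition $\mathbb RP^3$. Their preimages partition $S^3$ into great circles, and the preimage of $\Gamma$ in $SO(4)$ permutes these transitively.

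The only Hopf fibrations containing $T$ are those by left cosets and by right cosets of $T$. The line $aTb^{-1}$ is a left coset of $T$ only if $b\in N$, and a right coset only if $a\in N$. The first generator we adjoined has $a,b\notin N$. So the partition is not a Hopf fibration. ∎
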